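\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{enumerate}
\usepackage{amssymb}

\begin{document}
\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{thme}{Theorem E}
\newtheorem*{thmf}{Theorem F}
\newtheorem*{cor}{Corollary}
\newtheorem*{conj}{Conjecture}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\A}{\mathcal{A}}

\title{Linear identities and primeness in completed group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Every linear identity in the completed group algebra over $\Fp$ of an
arbitrary virtually pro-$p$ group $G$ is shown to reduce to a
characteristic subgroup, the asymptotic centre of $G$. This is a
profinite counterpart of the $\Delta$-method for ordinary group algebras.
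Necessary and sufficient conditions for primeness and semiprimeness are
deduced, and in the prime case the extended centroid is found, whenever
the asymptotic centre has open centraliser. The results contain the
primeness and semiprimeness theorems of Ardakov and Brown \cite{AB} for
Iwasawa algebras, and apply equally to weakly branch groups, to wreath
products and to some groups of finite exponent.
\end{abstract}
\maketitle
\let\le=\leqslant  \let\leq=\leqslant
\let\ge=\geqslant  \let\geq=\geqslant

\section{Introduction}

\subsection{}\label{start}
Let $p$ be a prime and let $G$ be a profinite group which is
\emph{virtually pro-$p$}, meaning that it has an open pro-$p$ subgroup.
We study the rings
$$ \Omega_G \quad := \quad \varprojlim \Fp[G/N]
\qquad\mbox{and}\qquad
\Lambda_G \quad := \quad \varprojlim \Zp[G/N], $$
where $N$ runs through the open normal subgroups of $G$. When $G$ is
$p$-adic analytic these are the Iwasawa algebras of $G$. We do not assume
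that $G$ is analytic, finitely generated or virtually torsion-free.

Write $\Delta(G)$ for the subgroup of elements of $G$ with finitely many
conjugates, and $\Delta^+(G)$ for the set of elements of finite order in
$\Delta(G)$. Then $\Delta^+(G)$ is a subgroup, equal to the union of the
finite normal subgroups of $G$, and $\Delta(G)/\Delta^+(G)$ is
torsion-free abelian \cite[\S 4.1]{Pass}.

\subsection{}\label{history}
For an abstract group $\Gamma$, Connell \cite{Con} showed that
$\Fp[\Gamma]$ is prime exactly when $\Delta^+(\Gamma)=1$, and Passman
\cite{PassNil} that it is semiprime exactly when $\Delta^+(\Gamma)$ has no
element of order $p$. Both theorems are instances of one principle, the
\emph{$\Delta$-method} \cite[\S 4.2]{Pass}: a \emph{linear identity}
$$ a_1gb_1 + \cdots + a_ngb_n = 0 \qquad \mbox{for all } g\in\Gamma $$
remains true when each $a_i$ is replaced by its component in
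$\Fp[\Delta(\Gamma)]$. The proof rests on the finiteness of the supports of
the $a_i$ and $b_i$, and so it breaks down for completed group algebras.

Ardakov and Brown \cite[Theorems A, B and F]{AB} nevertheless established
both criteria for compact $p$-adic analytic groups. They wrote $\Omega_G$
as a crossed product of a finite group with the algebra of a uniform
subgroup, which is a Noetherian domain by the work of Lazard \cite{L}.
That route is closed for a general pro-$p$ group, in which every open
subgroup may contain torsion. Our aim is to supply a $\Delta$-method which
works for all virtually pro-$p$ groups.

\subsection{Linear identities}\label{linear}
Call a closed subgroup $H$ of $G$ \emph{asymptotically central} if for
every open normal subgroup $W$ of $G$ there is an open normal subgroup $V$
of $G$ such that
\begin{equation}\label{ac}
H \; = \; C_H(g)\,(H\cap W) \qquad \mbox{for all } g \in V .
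\end{equation}
In other words, the centralisers $C_H(g)$ tend to $H$ as $g$ tends to $1$.
We show in (\ref{exists}) that $G$ has a largest asymptotically central
subgroup. We call it the \emph{asymptotic centre} of $G$ and denote it by
$\nabla(G)$. It is characteristic and contains $\Delta(G)$. Our main
result is

\begin{thma}
Let $G$ be a virtually pro-$p$ group, let $U$ be an open subgroup of $G$
and let $b_1,\ldots,b_n\in\Omega_G$. Then
$$ I \; = \; \Big\{ (a_1,\ldots,a_n)\in\Omega_G^n \; : \;
\sum_{i=1}^n a_iub_i=0 \mbox{ for all } u\in U \Big\} $$
is generated as a closed left $\Omega_G$-module by
$I\cap\Omega_{\nabla(G)}^n$.
\end{thma}

A ring on which $G$ acts is called \emph{$G$-prime} if the product of any
two nonzero $G$-stable ideals is nonzero, and \emph{$G$-semiprime} if the
square of any nonzero $G$-stable ideal is nonzero.

\begin{cor}
Let $G$ be a virtually pro-$p$ group. Then $\Omega_G$ is prime if and only
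if $\Omega_{\nabla(G)}$ is $G$-prime, and $\Omega_G$ is semiprime if and
only if $\Omega_{\nabla(G)}$ is $G$-semiprime.
\end{cor}

The proof of Theorem A uses the action of locally constant functions on
$\Omega_G$ and the resulting controller subgroups, which were studied for
completed group rings by Ardakov \cite{ArdC}. The idea of extracting such
functions from conjugation by elements close to $1$ comes from the work of
Ardakov, Wei and Zhang \cite{AWZ} and of Ardakov \cite{ArdN} on Iwasawa
algebras, where it relies on a valuation. Here we take commutators with
\emph{class sums} of elements close to $1$ in the finite quotients of $G$,
and no valuation or filtration is needed.

\subsection{Primeness and semiprimeness}\label{prime}
Say that $G$ is \emph{tame} if $\nabla(G)$ is centralised by an open
subgroup of $G$. In that case $\nabla(G)=\Delta(G)$, and the classical
criteria hold.

\begin{thmb}
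Let $G$ be a tame virtually pro-$p$ group. The following are equivalent:
\begin{enumerate}[{(}i{)}]
\item $\Omega_G$ is prime;
\item $\Lambda_G$ is prime;
\item $\Delta^+(G)=1$.
\end{enumerate}
\end{thmb}

\begin{thmc}
Let $G$ be a tame virtually pro-$p$ group with Sylow pro-$p$ subgroup $P$.
The following are equivalent:
\begin{enumerate}[{(}i{)}]
\item $\Omega_G$ is semiprime;
\item $\Omega_P$ is prime;
\item $\Delta^+(G)$ has no element of order $p$.
\end{enumerate}
\end{thmc}

\subsection{Ideals and the extended centroid}\label{centroid}
Theorems B and C need only the case $n=1$ of Theorem A. Longer identities
give finer information. The \emph{extended centroid} of a prime ring is
the centre of its symmetric Martindale ring of quotients; it is a field
\cite{Mar}, \cite[\S 10]{PassX}.

\begin{thmd}
Let $G$ be a tame virtually pro-$p$ group with $\Delta^+(G)=1$, and let
$U$ be an open subgroup of $G$.
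\begin{enumerate}[{(}i{)}]
\item Every nonzero ideal of $\Omega_G$ has nonzero intersection with
$\Omega_U$.
\item The extended centroid of $\Omega_G$ is the field of fractions of the
centre of $\Omega_G$.
\item Suppose that $\Delta(G)=1$. If $a_i,b_i\in\Omega_G$ satisfy
$\sum_{i=1}^n a_iub_i=0$ for all $u\in U$, then
$\sum_{i=1}^n a_i\otimes b_i=0$ in $\Omega_G\otimes_{\Fp}\Omega_G$.
\end{enumerate}
\end{thmd}

\subsection{Tame groups}\label{classes}
The definition of $\nabla(G)$ involves the centraliser of only one element
at a time, and this makes it easy to compute. An action of $G$ on a
topological space $X$ is called \emph{micro-supported} if, for each
nonempty open subset $Y$ of $X$, some element of $G$ acts nontrivially on
$X$ but fixes every point outside $Y$.

\begin{thme}
Let $G$ be a virtually pro-$p$ group. Then $\nabla(G)=1$, and so
$\Omega_G$ and $\Lambda_G$ are prime, in each of the following cases:
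\begin{enumerate}[{(}i{)}]
\item $G$ has a faithful, continuous, micro-supported action on a
Hausdorff space;
\item $G$ is the wreath product $\Omega_B\rtimes B$, for any infinite
pro-$p$ group $B$;
\item $G$ is the group of all upper unitriangular
$\mathbb{N}\times\mathbb{N}$ matrices over $\Fp$;
\item $G$ is a subdirect product of profinite groups with trivial
asymptotic centre.
\end{enumerate}
\end{thme}

Case (i) covers every weakly branch pro-$p$ group, acting on the boundary
of its tree \cite{BGS}. Examples are the pro-$2$ completion of
Grigorchuk's group and the infinitely iterated wreath product of cyclic
groups of order $p$. Case (ii) shows that every pro-$p$ group is a retract
of one whose completed group algebra is prime. When $B$ is elementary
abelian it gives a locally finite group of exponent $p^2$ with this
property.

Recall that a profinite group has \emph{rank} at most $r$ if each of its
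closed subgroups can be generated topologically by $r$ elements.

\begin{thmf}
A virtually pro-$p$ group $G$ is tame in each of the following cases:
\begin{enumerate}[{(}i{)}]
\item there is an integer $r$ such that every neighbourhood of $1$
contains an element whose centraliser has rank at most $r$;
\item some open pro-$p$ subgroup of $G$ satisfies the maximum condition on
closed normal subgroups.
\end{enumerate}
\end{thmf}

A compact $p$-adic analytic group has finite rank
\cite[Corollary 8.34]{DDMS}, so it is tame by (i). Thus Theorems B and C
include the criteria of Ardakov and Brown.

\subsection{What is not proved}\label{short}
Theorem A and its corollary hold for every virtually pro-$p$ group, but we
have not been able to remove tameness from Theorems B and C. So the full
pro-$p$ analogue of Connell's theorem is not established here. The
remaining obstacle is described in (\ref{last}).

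\section{The asymptotic centre}

\subsection{}\label{exists}
Condition (\ref{ac}) says that $C_H(g)$ and $H$ have the same image in
$G/W$. It becomes stronger as $W$ shrinks, so it need only be checked for
sufficiently small $W$. In particular, a closed subgroup of an open
subgroup $U$ of $G$ is asymptotically central in $U$ if and only if it is
asymptotically central in $G$.

\begin{lem}
Let $G$ be a profinite group.
\begin{enumerate}[{(}i{)}]
\item $G$ has a largest asymptotically central subgroup $\nabla(G)$.
\item $\Delta(G)\subseteq\nabla(G)$.
\item $\nabla(U)=\nabla(G)\cap U$ for every open subgroup $U$ of $G$.
\item If $\varphi:G\to G'$ is a continuous surjective homomorphism of
profinite groups, then $\varphi(\nabla(G))\subseteq\nabla(G')$. In
particular $\nabla(G)$ is characteristic.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\nabla$ be the closed subgroup generated by all the
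asymptotically central subgroups, and let $W$ be open and normal in $G$.
The image of $\nabla$ in the finite group $G/W$ is generated by the images
of finitely many asymptotically central subgroups $H_1,\ldots,H_m$. Choose
one $V$ for which (\ref{ac}) holds for every $H_j$. If $g\in V$ then
$C_\nabla(g)$ contains each $C_{H_j}(g)$, so it has the same image as
$\nabla$ in $G/W$.

(ii) Each element of $\Delta(G)$ has open centraliser, so it lies in
$C_G(V)$ for some open normal subgroup $V$. The subgroup $C_G(V)$ is
asymptotically central.

(iii) The remark before the lemma gives $\nabla(U)\subseteq\nabla(G)$.
Conversely, put $H=\nabla(G)$, take $W\subseteq U$ and choose $V$ as in
(\ref{ac}). If $g\in V$ and $h\in H\cap U$, then $h=cw$ with $c\in C_H(g)$
and $w\in H\cap W$, and necessarily $c\in U$. So $H\cap U$ is
asymptotically central.

(iv) Given an open normal subgroup $W'$ of $G'$, choose $V$ for
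$H=\nabla(G)$ and $W=\varphi^{-1}(W')$. Then (\ref{ac}) holds for
$\varphi(H)$, $W'$ and the open normal subgroup $\varphi(V)$.
\end{proof}

\subsection{}\label{tame}
Tameness can be tested on any open subgroup.

\begin{lem}
Let $U$ be an open subgroup of the profinite group $G$. Then $G$ is tame
if and only if $U$ is tame. If $G$ is tame then $\nabla(G)=\Delta(G)$.
\end{lem}

\begin{proof}
If $G$ is tame then so is $U$, by Lemma \ref{exists}(iii). Suppose that
$\nabla(U)$ is centralised by an open subgroup $V_0$. Put $H=\nabla(G)$,
take $W\subseteq U$ and choose $V$ as in (\ref{ac}). Any $g\in V\cap V_0$
centralises $C_H(g)$ and $H\cap W\subseteq\nabla(U)$, and therefore
centralises $H$. Finally, if $G$ is tame then
$\nabla(G)\subseteq\Delta(G)$, and Lemma \ref{exists}(ii) gives equality.
\end{proof}

\section{Linear identities in $\Omega_G$}

\subsection{Controller subgroups}\label{control}
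Let $C(G)$ be the algebra of locally constant functions from $G$ to $\Fp$.
For $f\in C(G)$ there is a unique continuous linear operator
$\alpha\mapsto f\cdot\alpha$ on $\Omega_G$ such that
$$ f\cdot x \; = \; f(x)\,x \qquad\mbox{for all } x\in G. $$
In this way $C(G)$ acts on $\Omega_G$, and componentwise on $\Omega_G^n$.
For a closed subgroup $L$ of $G$, let $C(G/L)$ be the subalgebra of
functions which are constant on the cosets $xL$. For a closed left
$\Omega_G$-submodule $I$ of $\Omega_G^n$, put
$$ \A(I) \; = \; \{ f\in C(G) : f\cdot I\subseteq I\}. $$
The next lemma is a version for submodules of Ardakov's theorem on
controller subgroups \cite{ArdC}; we include the proof.

\begin{lem}
Let $I$ be a closed left submodule of $\Omega_G^n$.
\begin{enumerate}[{(}i{)}]
\item $\A(I)=C(G/H)$ for some closed subgroup $H$ of $G$.
\item If $L$ is a closed subgroup with $C(G/L)\subseteq\A(I)$, then $I$ is
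the closure of $\Omega_G(I\cap\Omega_L^n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The set $\A(I)$ is a subalgebra of $C(G)$ containing the constants. It
is stable under left translation because $I$ is. Write $x\sim y$ if
$f(x)=f(y)$ for all $f\in\A(I)$. This equivalence relation is closed and
left invariant, so its classes are the left cosets of a closed subgroup
$H$. Thus $\A(I)$ is a subalgebra of $C(G/H)$ which separates the points
of $G/H$. With each $f$ it contains the characteristic functions
$1-(f-c)^{p-1}$ of the fibres of $f$. By compactness it contains the
characteristic function of every clopen subset of $G/H$, so it equals
$C(G/H)$.

(ii) Let $N$ be an open normal subgroup of $G$. The characteristic
functions of the left cosets of $LN$ lie in $\A(I)$, so $I$ is generated
by $I\cap\Omega_{LN}^n$. It is therefore enough to show that each
$\gamma\in I\cap\Omega_{LN}^n$ has the same image in $\Fp[G/N]^n$ as some
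element of $I\cap\Omega_L^n$.

Let $M\subseteq N$ be open and normal in $G$, and let $X_M$ be the compact
set of elements of $I\cap\Omega_{LM}^n$ with the same image as $\gamma$.
The left cosets of $LM$ in $LN$ have representatives
$x_1,\ldots,x_m\in N$, and $\gamma=\sum x_j\gamma_j$ with
$\gamma_j\in I\cap\Omega_{LM}^n$. Then $\sum\gamma_j\in X_M$. So the sets
$X_M$ are nonempty, and they shrink with $M$. Hence they have a common
element, which lies in $I\cap\Omega_L^n$ because
$\bigcap_M\Omega_{LM}=\Omega_L$.
\end{proof}

We call the subgroup $H$ of (i) the \emph{controller} of $I$.

\subsection{Class sums}\label{classsum}
The following lemma is the main step. The essential point is that the
function $f$ is defined on the finite group $H/(H\cap W)$, however small
$V$ may be.

\begin{lem}
Let $H$ be a closed subgroup of $G$, and let $V\subseteq W$ be open normal
pro-$p$ subgroups of $G$. Put $K=H\cap W$, and suppose that
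$H\neq C_H(g)K$ for some $g\in V$. Then there exist an open normal
subgroup $N\subseteq V$ of $G$, elements $\kappa,r\in\Fp[V/N]$ and a
non-constant function $f:H/K\to\Fp$ such that
\begin{equation}\label{key}
r\,(\overline{\alpha}\,\kappa-\kappa\,\overline{\alpha})
\; = \; \sigma\,\overline{f\cdot\alpha}
\qquad\mbox{for all }\alpha\in\Omega_H .
\end{equation}
Here bars denote images in $\Fp[G/N]$, and $\sigma$ is the sum of the
elements of $V/N$.
\end{lem}

\begin{proof}
Since $K$ is normal in $H$, there is an element $h\in H$ outside
$KC_H(g)$. Then $hgh^{-1}$ does not belong to the compact set
$\mathcal{C}=\{kgk^{-1}:k\in K\}$. Choose $N\subseteq V$ so small that the
image of $hgh^{-1}$ in $V/N$ lies outside the image of $\mathcal{C}$. Let
$\kappa\in\Fp[V/N]$ be the sum of the distinct elements in the image of
$\mathcal{C}$.

The element $\kappa$ commutes with $K$. So for $x\in H$ the element
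$$ \delta_{xK} \; := \; \overline{x}\,\kappa\,\overline{x}^{-1}-\kappa
\; \in \; \Fp[V/N] $$
depends only on the coset $xK$. We have $\delta_K=0$ and
$\delta_{hK}\neq0$.

Consider the left $\Fp[V/N]$-submodule of $\Fp[V/N]^{H/K}$ generated by
the nonzero vector $(\delta_t)_{t\in H/K}$. As $V/N$ is a finite
$p$-group, this submodule contains a nonzero fixed vector. The elements of
$\Fp[V/N]$ fixed by left multiplication are the scalar multiples of
$\sigma$. Hence there exist $r\in\Fp[V/N]$ and a nonzero function
$f:H/K\to\Fp$ with
$$ r\,\delta_t \; = \; f(t)\,\sigma \qquad\mbox{for all } t\in H/K. $$
Now $f(K)=0$, so $f$ is not constant. For $x\in H$,
$$ r\,(\overline{x}\,\kappa-\kappa\,\overline{x})
\; = \; r\,\delta_{xK}\,\overline{x}
\; = \; \sigma\,f(xK)\,\overline{x}, $$
and (\ref{key}) follows by linearity and continuity.
\end{proof}

\subsection{Proof of Theorem A}\label{thmapf}
We prove a slightly more precise statement.

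\begin{prop}
In the situation of Theorem A, the controller $H$ of $I$ is asymptotically
central. Consequently $C(G/\nabla(G))\subseteq\A(I)$.
\end{prop}

\begin{proof}
Note that $I$ is a closed left submodule of $\Omega_G^n$. By linearity and
continuity, if $(a_i)\in I$ then
\begin{equation}\label{identity}
\sum_i a_i\,s\,b_i \; = \; 0 \qquad\mbox{for all } s\in\Omega_U .
\end{equation}
Put $I_H=I\cap\Omega_H^n$. By Lemma \ref{control}(ii), the elements $xa$
with $x\in G$ and $a\in I_H$ span a dense subspace of $I$.

Suppose that $H$ is not asymptotically central. Then there is an open
normal subgroup $W$ for which (\ref{ac}) fails for every $V$. After
shrinking $W$, we may assume that it is pro-$p$ and is contained in $U$.
Put $K=H\cap W$.

Let $V\subseteq W$ be open and normal in $G$, and let $N$, $\kappa$, $r$
and $f=f_V$ be given by Lemma \ref{classsum}. Take $a=(a_i)\in I_H$ and
$u\in U$. The element $\kappa$ lifts to $\Omega_V\subseteq\Omega_U$, so
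(\ref{key}) and (\ref{identity}) give
$$ \sigma\sum_i\overline{(f_V\cdot a_i)\,u\,b_i}
\; = \; r\sum_i\overline{a_i}\,\kappa\,\overline{u}\,\overline{b_i}
\; - \; r\kappa\sum_i\overline{a_i}\,\overline{u}\,\overline{b_i}
\; = \; 0 . $$
The kernel of multiplication by $\sigma$ on $\Fp[G/N]$ is the kernel of
the natural map $\Fp[G/N]\to\Fp[G/V]$. Therefore
\begin{equation}\label{modV}
\sum_i (f_V\cdot a_i)\,u\,b_i \quad\mbox{maps to zero in } \Fp[G/V],
\qquad\mbox{for all } a\in I_H,\ u\in U .
\end{equation}

There are only finitely many functions $H/K\to\Fp$. So a single
non-constant function $f$ is equal to $f_V$ for all $V$ in some base of
neighbourhoods of $1$. For this $f$, (\ref{modV}) shows that
$\sum_i(f\cdot a_i)ub_i=0$ in $\Omega_G$. That is,
$$ f\cdot I_H \; \subseteq \; I_H . $$

Extend $f$ to $\tilde f\in C(G)$ by setting $\tilde f(wh)=f(hK)$ for
$w\in W$ and $h\in H$, and $\tilde f=0$ outside $WH$. Let $x\in G$ and
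$a\in I_H$. If $x\notin WH$ then $\tilde f\cdot(xa)=0$. If $x=wh$ then
$$ \tilde f\cdot(xa) \; = \; w\,\big(f\cdot(ha)\big) \; \in \; I . $$
By density, $\tilde f\in\A(I)=C(G/H)$. But $\tilde f$ is not constant on
$H$. This contradiction shows that $H$ is asymptotically central. Hence
$H\subseteq\nabla(G)$, and so $C(G/\nabla(G))\subseteq C(G/H)=\A(I)$.
\end{proof}

Theorem A follows from the proposition and Lemma \ref{control}(ii).

\subsection{Annihilator ideals}\label{ann}
Write $\nabla=\nabla(G)$. By an \emph{annihilator ideal} we mean the left
or right annihilator of a two-sided ideal. Such an ideal is closed and
two-sided.

\begin{lem}
Let $G$ be virtually pro-$p$ and let $A\neq0$ be an intersection of
annihilator ideals of $\Omega_G$. Then $A\cap\Omega_\nabla\neq0$.
\end{lem}

\begin{proof}
The left annihilator of an ideal $J$ is the intersection, over $b\in J$,
of the modules $\{a:aGb=0\}$. It is therefore stable under $C(G/\nabla)$,
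by Proposition \ref{thmapf}. Since $\nabla$ is normal, $C(G/\nabla)$ is
preserved by the map $x\mapsto x^{-1}$. Applying the corresponding
anti-automorphism of $\Omega_G$, we see that right annihilators of ideals
are stable too. So $C(G/\nabla)\subseteq\A(A)$, and Lemma
\ref{control}(ii) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{linear}]
Suppose that $J_1J_2=0$ for nonzero ideals $J_1,J_2$ of $\Omega_G$. Let
$L$ be the left annihilator of $J_2$ and let $R$ be the right annihilator
of $L$. Then $J_1\subseteq L$, $J_2\subseteq R$ and $LR=0$. By the lemma,
$L\cap\Omega_\nabla$ and $R\cap\Omega_\nabla$ are nonzero $G$-stable
ideals of $\Omega_\nabla$ with product zero. If $J_1=J_2$ then
$L\cap R\neq0$, and $L\cap R\cap\Omega_\nabla$ is a nonzero $G$-stable
ideal with square zero.

Conversely, let $A_1,A_2$ be $G$-stable ideals of $\Omega_\nabla$ with
$A_1A_2=0$. Then $A_1xA_2=A_1A_2x=0$ for all $x\in G$, so
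$A_1\Omega_GA_2=0$. This gives the other implication in both statements.
\end{proof}

\section{Primeness, semiprimeness and the extended centroid}

\subsection{}\label{facts}
Throughout this section $G$ is a tame virtually pro-$p$ group and
$\Delta=\Delta(G)$. By Lemma \ref{tame}, $\Delta=\nabla(G)$; in particular
$\Delta$ is closed.

We shall use the following standard fact. A torsion-free abelian virtually
pro-$p$ group $S$ is pro-$p$, and is a Cartesian product of copies of
$\Zp$ by Pontryagin duality. So $\Omega_S$ is an inverse limit of formal
power series rings over $\Fp$, and
\begin{equation}\label{domain}
\Omega_S \mbox{ \emph{is a commutative domain.}}
\end{equation}

\subsection{Proof of Theorem B}\label{thmbpf}
(i) $\Rightarrow$ (ii). Suppose that $a\Lambda_Gb=0$ with $a,b\neq0$. The
ring $\Lambda_G$ is $p$-torsion-free and $p$-adically separated, so we may
assume that neither $a$ nor $b$ is divisible by $p$. Reducing modulo $p$
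shows that $\Omega_G$ is not prime.

(ii) $\Rightarrow$ (iii). Let $F$ be a finite normal subgroup of $G$. The
sum $\widehat F$ of its elements is a nonzero central element of
$\Lambda_G$, and $\widehat F(x-1)=0$ for all $x\in F$. So $F=1$.

(iii) $\Rightarrow$ (i). Here $\Delta$ is torsion-free abelian, so
$\Omega_\Delta$ is a domain by (\ref{domain}). Now apply Corollary
\ref{linear}.

\subsection{Proof of Theorem C}\label{thmcpf}
The subgroup $P$ is open, so it is tame by Lemma \ref{tame}, and
$\Delta^+(P)=\Delta^+(G)\cap P$. Every element of order $p$ in $G$ is
conjugate to an element of $P$. Hence (iii) is equivalent to
$\Delta^+(P)=1$, and so to (ii) by Theorem B.

If (iii) fails, then $G$ has a finite normal subgroup of order divisible
by $p$. The sum of its elements is a nonzero central element of $\Omega_G$
with square zero, so (i) fails.

Suppose that (iii) holds. By Corollary \ref{linear} it is enough to show
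that $\Omega_\Delta$ is semiprime. The group $F=\Delta^+(G)$ meets $P$
trivially, so it is finite, and its order is prime to $p$. The quotient
$\Delta/F$ is a torsion-free abelian pro-$p$ group. Thus
$\Delta=F\rtimes S$, where $S\cong\Delta/F$ is a Sylow pro-$p$ subgroup of
$\Delta$. The subgroup $Z=C_S(F)$ is open and central in $\Delta$.

Let $Q$ be the field of fractions of $\Omega_Z$. Since $\Omega_\Delta$ is
free of finite rank over $\Omega_Z$, it embeds in its central localisation
$A=\Omega_\Delta\otimes_{\Omega_Z}Q$. This is a finite dimensional
$Q$-algebra spanned by $\Delta$. By (\ref{domain}), its subalgebra
$E=\Omega_S\otimes_{\Omega_Z}Q$ is a field. Let $M'$ be a submodule of an
$A$-module $M$, and choose an $E$-linear projection $\pi:M\to M'$. Then
$$ \frac{1}{|F|}\sum_{x\in F}x\,\pi\,x^{-1} $$
is a projection onto $M'$ which commutes with $Q$, $F$ and $S$, and so is
$A$-linear. Hence $A$ is semisimple. A nilpotent ideal of $\Omega_\Delta$
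generates a nilpotent ideal of $A$, so $\Omega_\Delta$ is semiprime.

\subsection{Proof of Theorem D}\label{thmdpf}
The ring $\Omega_G$ is prime by Theorem B, and $\Omega_\Delta$ is a
commutative domain on which $G$ acts through a finite group. If
$0\neq c\in\Omega_\Delta$, the product of the distinct conjugates of $c$
is a nonzero central element of $\Omega_G$. It follows that $c$ is not a
zero divisor in $\Omega_G$.

(i) We may assume that $U$ is normal, so that $\Omega_G$ is graded by
$G/U$. Let $A$ be a nonzero ideal, and choose $0\neq a\in A$ with as few
nonzero homogeneous components as possible. Multiplying by an element of
$G$, we can arrange that the component $a_1$ of $a$ in $\Omega_U$ is
nonzero. For $u\in U$ the element $a_1ua-aua_1$ of $A$ has fewer nonzero
components than $a$, so
$$ a_1ua-aua_1=0 \qquad\mbox{for all } u\in U. $$
By Theorem A there exist $c,d\in\Omega_\Delta$, not both zero, with
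$cua=dua_1$ for all $u\in U$. In particular $da_1=ca\in A$, and $d\neq0$
by the first paragraph. Since $\Delta$ is an abelian pro-$p$ group,
$d^{p^m}\in\Omega_{\Delta\cap U}$ for large $m$. Then $d^{p^m}a_1$ is a
nonzero element of $A\cap\Omega_U$.

(ii) The extended centroid is a field containing the centre of $\Omega_G$.
Let $q$ be any element of it, and choose $0\neq a\in\Omega_G$ with
$b=qa\in\Omega_G$. Then $axb-bxa=0$ for all $x\in G$. By Theorem A there
exist $c,d\in\Omega_\Delta$, not both zero, with $cxb=dxa$ for all
$x\in G$, and hence for all $x\in\Omega_G$. So $cq-d$ annihilates the
nonzero ideal $\Omega_Ga\Omega_G$. In the Martindale ring of quotients
this forces $cq=d$, and thus $c\neq0$. If $z$ is the product of the
distinct conjugates of $c$, then $z\neq0$ and both $z$ and $zq$ lie in the
centre of $\Omega_G$.

(iii) We may assume that $b_1,\ldots,b_n$ are linearly independent over
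$\Fp$. Since $\Omega_{\nabla(G)}=\Fp$, taking $u=1$ shows that the module
$I$ of Theorem A meets $\Omega_{\nabla(G)}^n$ in zero. So $I=0$, and every
$a_i$ is zero.

\section{Tame groups}

\subsection{Proof of Theorem E}\label{thmepf}
Put $H=\nabla(G)$. Once we know that $H=1$, the group $G$ is tame with
$\Delta^+(G)=1$, and primeness follows from Theorem B. Whenever $W$ is
specified below, $V$ denotes a subgroup for which (\ref{ac}) holds. Thus,
for $h\in H$ and $g\in V$, some element of $H\cap hW$ commutes with $g$.

(i) Let $X$ be the space. For a nonempty open subset $Y$, let $G_Y$ be the
subgroup fixing every point outside $Y$. As $G_Y\neq1$, the set $Y$ has at
least two points, so it contains two disjoint nonempty open subsets.
Repeating this, we find infinitely many pairwise disjoint nonempty open
subsets of $Y$. Hence $G_Y$ is infinite.

Suppose that $1\neq h\in H$. By continuity there exist a nonempty open set
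$Y$ and an open normal subgroup $W$ such that $h'Y\cap Y=\emptyset$ for
all $h'\in hW$. Since $G_Y$ is infinite, we can choose
$1\neq g\in G_Y\cap V$. The points moved by $g$ form a nonempty subset of
$Y$, which is preserved by $C_G(g)$. So no element of $hW$ commutes with
$g$, a contradiction.

(ii) Write $M=\Omega_B$, regarded as an additive group on which $B$ acts
by left multiplication. Let $B_0$ be an open normal subgroup of $B$.

First take $W=MB_0$. Choose $1\neq v\in B_0$ so close to $1$ that the
element $m=v-1$ of $M$ lies in $V$. If $b\in B$ and $bm=m$, then
$b\in\{1,v\}$. So $C_G(m)\subseteq W$, and hence $H\subseteq W$. As $B_0$
is arbitrary, $H\subseteq M$.

Next take $W$ to be the kernel of $G\to\Fp[B/B_0]\rtimes(B/B_0)$, and
choose $1\neq v\in V\cap B_0$. Let $B_1\subseteq B_0$ be an open normal
subgroup of $B$ with $v\notin B_1$. Each orbit of $\langle v\rangle$ on
$B/B_1$ has size divisible by $p$ and lies over a single point of $B/B_0$.
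Therefore every element of $M$ fixed by $v$ maps to zero in $\Fp[B/B_0]$.
So $C_H(v)\subseteq W$, and hence $H\subseteq W$. Letting $B_0$ shrink
gives $H=1$.

(iii) Suppose that $h\in H$ has a nonzero entry in position $(i,j)$, where
$i<j$. Let $W$ be the kernel of the projection of $G$ onto the top left
$j\times j$ block. For large $n>j$ the elementary matrix $g=1+e_{jn}$ lies
in $V$. If $h'\in G$ commutes with $g$, then comparing the $(i,n)$ entries
of $h'e_{jn}$ and $e_{jn}h'$ gives $h'_{ij}=0$. So no element of $hW$
commutes with $g$, a contradiction.

(iv) By Lemma \ref{exists}(iv), $H$ has trivial image in each factor.

\subsection{Finite normal generation}\label{fng}
Both parts of Theorem F reduce to the following statement.

\begin{prop}
Let $G$ be a pro-$p$ group, and suppose that $H=\nabla(G)$ is finitely
generated as a closed normal subgroup of $G$. Then $G$ is tame.
\end{prop}

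\begin{proof}
Let $M$ be the closure of $H^p[H,G]$. By hypothesis $M$ is open in $H$.
Choose $W$ with $H\cap W\subseteq M$, and choose $V$ as in (\ref{ac}). We
claim that $V$ centralises $H$.

If not, the closure $D$ of $[H,V]$ is a nontrivial closed normal subgroup
of $G$. It has an open subgroup $D_0$ of index $p$ which is normal in $G$,
and $D/D_0$ is central in $G/D_0$. So the commutator defines a nontrivial,
$G$-invariant, bimultiplicative pairing
$$ H\times V\longrightarrow D/D_0 . $$
The elements of $V$ which pair trivially with $H$ form a proper open
subgroup $V_0$ of $V$, normal in $G$. Since $G/V_0$ is a finite $p$-group,
there is an element $g\in V\setminus V_0$ whose image in $G/V_0$ is
central. Pairing with $g$ is then a nontrivial continuous $G$-invariant
homomorphism $\chi:H\to D/D_0$. Its kernel contains both $M$ and $C_H(g)$,
and so contains $C_H(g)(H\cap W)=H$. This contradiction proves the claim.
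\end{proof}

\begin{proof}[Proof of Theorem F]
By Lemma \ref{tame} we may replace $G$ by an open pro-$p$ subgroup, chosen
in case (ii) to satisfy the maximum condition. Put $H=\nabla(G)$.

In case (i), let $W$ be open and normal, choose $V$ as in (\ref{ac}), and
take $g\in V$ with centraliser of rank at most $r$. Then $H/(H\cap W)$ is
an image of $C_H(g)$, so it can be generated by $r$ elements. As $W$ is
arbitrary, $H$ is generated topologically by $r$ elements. In case (ii),
$H$ is finitely generated as a closed normal subgroup. In both cases the
proposition applies.
\end{proof}

\subsection{}\label{last}
Not every pro-$p$ group is tame. If $G$ is the Cartesian product of
infinitely many nonabelian finite $p$-groups, then $\nabla(G)=G$, because
$\Delta(G)$ is dense, and the centre of $G$ is not open. We do not know
whether $\nabla(G)$ can be nontrivial when $\Delta(G)=1$.

The difficulty is related to the class-preserving outer automorphisms of
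finite $p$-groups found by Burnside \cite{Bur}. Condition (\ref{ac}) says
that each element of $H$ acts on each single element of $V$ as some
element of $H\cap W$ does, but the latter is allowed to vary. Class sums
cannot detect this variation. By Corollary \ref{linear}, any failure of
the following statement must already be visible in
$\Omega_{\nabla(G)}$.

\begin{conj}
Let $G$ be any virtually pro-$p$ group. Then $\Omega_G$ is prime exactly
when $G$ has no nontrivial finite normal subgroup.
\end{conj}

\begin{thebibliography}{99}

\bibitem{ArdC} K. Ardakov, \emph{The controller subgroup of one-sided
ideals in completed group rings}, Contemp. Math. \textbf{562} (2012),
11--26.

\bibitem{ArdN} K. Ardakov, \emph{Prime ideals in nilpotent Iwasawa
algebras}, Invent. Math. \textbf{190} (2012), 439--503.

\bibitem{AB} K. Ardakov and K. A. Brown, \emph{Primeness, semiprimeness
and localisation in Iwasawa algebras}, Trans. Amer. Math. Soc.
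\textbf{359} (2007), 1499--1515.

\bibitem{AWZ} K. Ardakov, F. Wei and J. J. Zhang, \emph{Reflexive ideals
in Iwasawa algebras}, Adv. Math. \textbf{218} (2008), 865--901.

\bibitem{BGS} L. Bartholdi, R. I. Grigorchuk and Z. \v{S}uni\'c,
\emph{Branch groups}, Handbook of Algebra, Vol. 3, North-Holland, 2003,
989--1112.

\bibitem{Bur} W. Burnside, \emph{On the outer isomorphisms of a group},
Proc. London Math. Soc. (2) \textbf{11} (1913), 40--42.

\bibitem{Con} I. G. Connell, \emph{On the group ring}, Canad. J. Math.
\textbf{15} (1963), 650--685.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal,
\emph{Analytic pro-$p$ groups}, 2nd edition, Cambridge University Press,
1999.

\bibitem{L} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math.
IH\'ES \textbf{26} (1965), 389--603.

\bibitem{Mar} W. S. Martindale III, \emph{Prime rings satisfying a
generalized polynomial identity}, J. Algebra \textbf{12} (1969), 576--584.

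\bibitem{PassNil} D. S. Passman, \emph{Nil ideals in group rings},
Michigan Math. J. \textbf{9} (1962), 375--384.

\bibitem{Pass} D. S. Passman, \emph{The algebraic structure of group
rings}, Wiley, 1977.

\bibitem{PassX} D. S. Passman, \emph{Infinite crossed products}, Academic
Press, 1989.

\end{thebibliography}

\end{document}
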